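# Sharp Dimension Thresholds for Greedy Experiment Selection in Active Sequential Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive tests and sequential ranking procedures often choose the experiment that most improves the Fisher information at the current maximum likelihood estimate. These greedy rules are asymptotically optimal when the dimension $p$ is fixed. We determine, up to logarithmic factors, how large the sample size $n$ must be for this theory to hold when $p$ grows. The selected design is efficient once $n\gg p^2$ for the D-criterion and $n\gg p^{3/2}$ for the A-criterion. The estimator attains the oracle risk once $n\gg p^3$, and Wald intervals are valid once $n\gg p^5$. These conclusions follow from finite-sample bounds that do not depend on the number of experiments. They hold for smooth, strongly concave likelihoods. Criteria other than D also require a well-conditioned optimal information matrix.

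All of these exponents are sharp, already in logistic models with at most $3p$ items. The risk can exceed the oracle risk by an unbounded factor when $n=o(p^3)$, and the coverage of a Wald interval can tend to zero when $n=o(p^5)$. We also show that the D-efficiency loss of the greedy rules, $\sqrt{p/n}+p^2/n$, is minimax optimal among all adaptive rules, up to logarithms. The main new tool is a bound on the quadratic variation of the path of the estimator under arbitrary adaptive sampling.

**Keywords:** active sequential estimation, optimal design, growing dimension, computerized adaptive testing

## 1 Introduction

Many procedures use the observations collected so far to decide which experiment to run next. In the following two applications the unknown parameter can have many coordinates.

**Computerized adaptive testing (CAT).** A test estimates a vector of $p$ abilities. After each response it updates the estimate and picks the item that looks most informative (Mulder and van der Linden, 2009). Standard errors are reported from the Fisher information.

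**Sequential rank aggregation.** The scores of $p+1$ objects are estimated from adaptively chosen pairwise comparisons. Here $p$ is often large. The data example of Li and Zhao (2024) has $p=99$ and $4809$ available experiments.

In both cases, experiment $a$ has a Fisher information matrix $\mathcal I_a(\theta)$ that depends on the unknown $\theta\in\mathbb R^p$. A greedy rule plugs in the maximum likelihood estimator (MLE) and optimizes a design criterion one step ahead. This is an adaptive form of the algorithm of Wynn (1970).

For fixed $p$ such rules are well understood. Chang and Ying (2009) treat unidimensional tests. Pronzato (2010) and Freise, Gaffke and Schwabe (2021) treat the D-criterion. Li and Zhao (2024) study two rules, GI0 and GI1, for general criteria and a fixed finite set of experiments. They prove that the design becomes optimal, that the MLE attains the optimal risk, and that it is asymptotically normal. They leave growing dimension as an open direction. The extension by Lee and Li (2026) to nuisance abilities and single-use items also keeps $p$ fixed.

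Finite-sample results are available for other procedures. These include two-stage sampling (Chaudhuri et al., 2015), bandit-type allocation (Fontaine et al., 2021) and Chernoff sampling (Mukherjee et al., 2022). They are also available for greedy selection when the information does not depend on $\theta$ (Madan et al., 2019; Mussmann, 2026).

With independent sampling, $n\gg p^2\log p$ typically suffices for the normal approximation of a linear contrast (He and Shao, 2000). The next example indicates why greedy selection needs much more. Section 9.7 makes the reasoning rigorous.

**Example 1.** Let $\theta=(\theta_0,\dots,\theta_{p-1})$ have true value $0$. An item $z$ is answered correctly with probability $\mu(z^T\theta-1)$, where $\mu$ is the logistic function. The items are $e_0$ and $\pm e_j+se_0$ for $j\ge1$, with $s$ small.

Each coordinate receives about $m=n/p$ observations, so $\hat\theta_j$ has order $m^{-1/2}$. The item whose sign agrees with $\hat\theta_j$ looks more informative, by a relative amount $m^{-1/2}$. The criterion rewards balancing the two signs, but only by a relative amount $s^2$. If $s^2\ll m^{-1/2}$, the rule therefore follows the noise. Each coordinate then moves $\hat\theta_0$ by about $s$ standard errors, always in the same direction. For $s$ near $m^{-1/4}$, the total bias is $(p^5/n)^{1/4}$ standard errors.

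Our contributions are the following. First, we bound the efficiency loss of GI0 and GI1 for all $n$ and $p$, uniformly in the set of experiments. Second, we show that for the D-criterion no adaptive rule has a better worst-case rate, apart from logarithms. Third, we obtain a finite-sample expansion of the MLE. Fourth, we prove that the resulting sample size requirements are necessary. The left column below omits logarithmic factors.

| Conclusion | Holds in all regular problems if | Fails in some regular problem if |
|---|---|---|
| D-efficiency tends to 1 | $n\gg p^2$ | $n=o(p^2)$ |
| A-efficiency tends to 1 | $n\gg p^{3/2}$ | $n=o(p^{3/2})$ |
| The MLE attains the oracle risk | $n\gg p^3$ | $n=o(p^3)$ |
| Wald intervals are valid | $n\gg p^5$ | $n=o(p^5)$ |

Tying the signs of covariates to accumulated noise is a known way to bias least squares by a factor $\sqrt p$ (Lattimore and Szepesvári, 2020, Chapter 20; Lattimore, 2023; see also Lin et al., 2023). In that work the sampling rule is designed to cause harm. We show that the standard greedy rules behave in this way by themselves, and we find the sample size at which the effect disappears.

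Sections 2 and 3 describe the problem and the rules. Section 4 states the theorems and Section 5 applies them. Section 6 presents the new tools, and Section 7 concludes. The supplement contains the proofs.

### 1.1 Notations

We write $\|x\|_A^2=x^TAx$ and $\langle A,B\rangle=\operatorname{tr}(A^TB)$. The operator and Frobenius norms are $\|\cdot\|_{op}$ and $\|\cdot\|_F$, and $\preceq$ is the positive semidefinite order. Positive constants $c,C$ may change from line to line. They depend only on the numbers $K$ and $q$ introduced below, and $x\asymp y$ means $cy\le x\le Cy$. Throughout, $p\ge2$, $n\ge\max(p,3)$, and $\ell=\log n$.

## 2 Problem Statement

Let $\mathcal A$ be a finite set of any size, and let $\Theta\subset\mathbb R^p$ be compact and convex. At time $t$, an experiment $a_t\in\mathcal A$ is chosen from the past $\mathcal F_{t-1}$. Given the past, $X_t$ has density $f_{\theta^*,a_t}$. As in Li and Zhao (2024, Assumption 6A),
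$$\log f_{\theta,a}(x)=l_a(x;Z_a\theta)$$
for a known $p_a\times p$ matrix $Z_a$. Let $W_a(v)=-\mathbb E_v\nabla_v^2l_a(X;v)$, and write $Z_t=Z_{a_t}$. Define
$$\mathcal I_a(\theta)=Z_a^TW_a(Z_a\theta)Z_a,\qquad H_t(\theta)=\sum_{i\le t}\mathcal I_{a_i}(\theta),\qquad M_n=H_n(\theta^*)/n .$$
The score at the truth is $S=\sum_{t\le n}Z_t^T\xi_t$, where $\xi_t=\nabla_v l_{a_t}(X_t;Z_t\theta^*)$. The MLE over $\Theta$ at time $t$ is $\hat\theta_t$.

## 3 Methods

Fix $q\ge0$. We use the criteria of Kiefer (1974) in their homogeneous form,
$$\phi(H)=(\det H)^{1/p}\quad(q=0),\qquad \phi(H)=(p^{-1}\operatorname{tr}H^{-q})^{-1/q}\quad(q>0),$$
with $\phi(H)=0$ for singular $H$. The D-criterion is $q=0$ and the A-criterion is $q=1$. After $n_0\le n$ fixed initial experiments, the rules of Li and Zhao (2024) are
$$\text{GI0:}\quad a_{t+1}\in\arg\max_a\ \phi\big(H_t(\hat\theta_t)+\mathcal I_a(\hat\theta_t)\big),$$
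$$\text{GI1:}\quad a_{t+1}\in\arg\max_a\ \operatorname{tr}\big(H_t(\hat\theta_t)^{-q-1}\mathcal I_a(\hat\theta_t)\big).$$
Ties may be broken in any way.

Let $\pi^*$ maximize $\phi(\sum_a\pi_a\mathcal I_a(\theta^*))$ over probability vectors. It need not be unique, but its information matrix $M_*$ is. Put $\phi_*=\phi(M_*)$ and $Q=M_*^{1-q}$. We study the design efficiency, the risk ratio and the Wald statistic:
$$\mathrm{Eff}_n=\frac{\phi(M_n)}{\phi_*},\qquad R_n=\frac{n\,\mathbb E\|\hat\theta_n-\theta^*\|_Q^2}{\operatorname{tr}M_*^{-q}},\qquad \mathrm{Wald}_n(u)=\frac{u^T(\hat\theta_n-\theta^*)}{\{u^TH_n(\hat\theta_n)^{-1}u\}^{1/2}} .$$
The loss matrix $Q$ matches the criterion. Indeed, the convex function $\operatorname{tr}(QM^{-1})$ has gradient $-M_*^{-q-1}$ at $M_*$, so its minimum over designs is $\operatorname{tr}M_*^{-q}$. For $q=1$, $R_n$ is the mean squared error divided by the best Cramér–Rao bound over all designs.

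## 4 Theoretical Results

### 4.1 Regularity Conditions

Fix $K\ge2$. A problem is called *regular* if it satisfies the following assumptions.

**Assumption 1.** For all $a\in\mathcal A$ and $\theta\in\Theta$, $p_a\le K$ and $\|Z_a(\theta-\theta^*)\|\le K$. The set $\Theta$ contains every $\theta$ with $\max_a\|Z_a(\theta-\theta^*)\|\le1/K$.

**Assumption 2.** For all $a$, $x$ and $v\in Z_a\Theta$, we have $K^{-1}I\preceq-\nabla_v^2l_a(x;v)\preceq KI$. Both $\nabla_v^2l_a(x;v)$ and $W_a(v)$ are $K$-Lipschitz in $v$ in operator norm. Given $\mathcal F_{t-1}$, the score $\xi_t$ has mean zero and covariance $W_{a_t}(Z_t\theta^*)$, and $e^{\|\xi_t\|/K}$ has mean at most $K$.

**Assumption 3.** Either $q=0$, or the condition number of $M_*$ is at most $K$.

**Assumption 4.** We have $n_0\le Kp$, and $\sum_{t\le n_0}Z_t^TZ_t\succeq p^{-K}Z_a^TZ_a$ for all $a$.

Assumption 1 says that the linear predictors are bounded and that the truth is interior. Since $\Theta$ is compact, it also implies that $M_*$ is nonsingular. Assumption 2 is a uniform form of the smoothness and strong concavity that Li and Zhao (2024) use for their risk theorem. For $q=0$, nothing is assumed about the geometry of the experiments.

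### 4.2 Main Theoretical Results

Put
$$\varepsilon_n=\sqrt{p/n}\,(\log n)^{q+4},\qquad \nu=\frac{\max(1,q)}2,\qquad \rho=\frac{\nu}{q+1-\nu}\in(0,1].$$

#### 4.2.1 Design Efficiency and Minimax Optimality

**Theorem 4.1 (Finite-sample efficiency).** In every regular problem, GI0 and GI1 satisfy, with probability at least $1-n^{-10}$,
$$1-\mathrm{Eff}_n\le C\varepsilon_n(1+p\varepsilon_n)^\rho .$$

For $0\le q\le1$, the bound tends to zero once $n$ exceeds $p^{(q+2)/(q+1)}$ by a sufficiently large power of $\log n$. For $q=0$ it equals $\sqrt{p/n}+p^2/n$ up to logarithms. Neither planning ahead nor forced exploration can improve this rate.

**Theorem 4.2 (Minimax lower bound).** Let $q=0$. For all $n$ and $p$ there is a logistic model with the following property. For every adaptive, possibly randomized, selection rule, there is a $\theta^*$ at which Assumptions 1–3 hold with an absolute $K$ and
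$$\mathbb E(1-\mathrm{Eff}_n)\ge c\min\{1,\ \sqrt{p/n}+p^2/n\}.$$

#### 4.2.2 Risk and Asymptotic Normality of the MLE

**Theorem 4.3 (Expansion and risk).** There is $c>0$ such that the following statements hold for GI0 and GI1 in every regular problem with $p\varepsilon_n\le c$.

1. With probability at least $1-n^{-10}$, $\ \|M_*^{-1/2}M_nM_*^{-1/2}-I\|_F^2\le Cp\varepsilon_n$.
2. $\mathbb E\,\|\sqrt n(\hat\theta_n-\theta^*)-M_*^{-1}S/\sqrt n\|_{M_*}^2\le Cp^2\varepsilon_n$.
3. $|R_n-1|\le C\sqrt{p\varepsilon_n}$.

**Theorem 4.4 (Asymptotic normality).** Consider a sequence of regular problems with $K$ and $q$ fixed and $p^2\varepsilon_n\to0$. Under GI0 or GI1, $\mathrm{Wald}_n(u_n)\to N(0,1)$ in distribution for any nonrandom $u_n\ne0$.

Up to logarithms, $(p\varepsilon_n)^2=p^3/n$ and $(p^2\varepsilon_n)^2=p^5/n$.

#### 4.2.3 Sharpness of the Thresholds

**Theorem 4.5 (Failure below the thresholds).** Fix $q\ge0$ and either of the rules GI0 and GI1. Let $p=p_n$ satisfy $n/p\to\infty$. In each case below there is a sequence of logistic problems with at most $3p$ items, regular for large $n$ with $K=K(q)$, for which the stated conclusion holds.

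1. If $n=o(p^{(q+2)/(q+1)})$, then $\mathbb P(\mathrm{Eff}_n\le1-c)\to1$.
2. If $n=o(p^3)$, then $R_n\to\infty$.
3. If $n=o(p^5)$, then the Wald statistic of one coordinate tends to $-\infty$ in probability. The coverage of its two-sided Wald interval therefore tends to zero at every fixed level.

For instance, take $n=p^4$. By Theorem 4.3, the normalized information matrix converges to the identity in Frobenius norm, and the risk is optimal. In fixed dimension, this kind of stability justifies Wald inference (Lai and Wei, 1982). Here the coverage can still tend to zero.

## 5 Applications

### 5.1 Generalized Linear Models and CAT

Suppose that $X$ has density $\exp\{x(z_a^T\theta+b_a)-B(z_a^T\theta+b_a)\}$, where $B$ is finite and strictly convex on $\mathbb R$ and the $z_a$ span $\mathbb R^p$. This includes the multidimensional two-parameter logistic model used in CAT.

**Corollary 5.1.** Suppose that $|b_a|\le r$, that $\Theta=\{\theta:\max_a|z_a^T\theta|\le r\}$, and that $\max_a|z_a^T\theta^*|\le r/2$. Initialize with $p$ items such that every $z_a$ is a linear combination of them with coefficients in $[-1,1]$. Then Assumptions 1, 2 and 4 hold, with $K$ depending only on $r$ and $B$. In particular, for $q=0$, Theorems 4.1, 4.3 and 4.4 hold uniformly over all item banks.

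*Proof.* Assumption 1 is immediate. Assumption 2 holds because $B$ is smooth, $B''>0$, and the natural parameter stays in $[-2r,2r]$. Cauchy–Schwarz gives $z_az_a^T\preceq p\sum_{t\le p}z_{a_t}z_{a_t}^T$, which is Assumption 4. ∎

By Cramer's rule, a basis of maximal volume is such an initialization.

### 5.2 Sequential Rank Aggregation

In the Bradley–Terry model, $z_{(i,j)}=e_i-e_j$, with one score fixed at zero. Every edge is a signed sum of distinct edges of any spanning tree. Corollary 5.1 therefore applies to every connected comparison graph. For the D-criterion, the constants do not depend on the degrees, the diameter or the spectral gap of the graph.

## 6 Technical Challenges, New Analytical Tools and a Proof Sketch

The rules, assumptions and conclusions are invariant under rescaling of $\theta$. For $q=0$ they are invariant under all invertible linear maps. In proving the upper bounds we may thus assume that $I\preceq M_*\preceq KI$. Define
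$$G_t=\sum_{i\le t}Z_i^TZ_i,\qquad \phi_t=\phi(G_t),\qquad \lambda_t=\lambda_{\min}(G_t),\qquad \eta_t=\max_a\operatorname{tr}(Z_aG_t^{-1}Z_a^T).$$
The sequences $\phi_t$ and $\lambda_t$ are nondecreasing, and $\eta_t$ is nonincreasing.

### 6.1 Exploitation

For $s\le t$, let $g_{s,t}(\theta)=\phi(H_t(\theta))-\phi(H_s(\theta))\ge0$. The rule makes the *planned gain* $\hat g_t=g_{t,t+1}(\hat\theta_t)$ large, whereas efficiency depends on the *realized gain* $g_{t,t+1}(\theta^*)$.

Comparing the two step by step is too wasteful. The worst error in a linear predictor can have order $p/\sqrt t$, and the rule favors experiments whose information it overestimates. We need an average error of order $\sqrt{p/t}$. We obtain it from the regularity of the path $t\mapsto\hat\theta_t$.

**Proposition 6.1 (Quadratic variation of the MLE).** Consider a regular problem and any selection rule. Fix nonrandom times $n_0\le t_0<\dots<t_N\le n$. With probability at least $1-n^{-20}$,
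$$\max_{n_0\le t\le n}\|\hat\theta_t-\theta^*\|_{G_t}^2\le Cp\ell, \tag{1}$$
$$\sum_{j<N}\|\hat\theta_{t_{j+1}}-\hat\theta_{t_j}\|_{G_{t_j}}^2\le Cp\ell. \tag{2}$$

Bounds of type (1) go back to Lai and Wei (1982). The point of (2) is that its right side does not depend on $N$. It can therefore be applied at every scale of a dyadic decomposition, as in the construction of Young's integral (Young, 1936).

**Proposition 6.2 (Planned and realized gains).** In the same setting, there is an event $\mathcal E$ of probability at least $1-n^{-12}$ on which (1) holds and, for all $n_0\le T<T'\le n$,
$$\Big|\,g_{T,T'}(\theta^*)^{1/2}-\Big(\sum_{T\le t<T'}\hat g_t\Big)^{1/2}\Big|\le C\sqrt{\beta p\ell^3},\qquad \beta=p^{-1}\phi_{T'}^{q+1}\lambda_T^{-q}\min(1,\eta_T). \tag{3}$$

### 6.2 Exploration

Let $L_t=t/\lambda_t$. This measures how badly the weakest direction has been sampled.

**Proposition 6.3 (Exploration).** Let $t_*=C_0p^{1+q/(q+1)}\ell^4$, with $C_0$ large. Under GI0 or GI1, on $\mathcal E$, for all $t_*\le t\le n$,
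$$\phi_t\ge ct/\ell,\qquad \eta_t\le Cp\ell/t,\qquad L_t\le C\ell\,p^{1/(q+1)}.$$

Ignoring logarithms, a weak direction raises the estimation cost per step to $L^\nu\sqrt{p/t}$. It also raises the planned gain by $L^{q+1}/p$. Maximizing the difference over $L$ gives the rate in Theorem 4.1. The curvature of the criterion then converts efficiency into closeness of $M_n$ and $M_*$.

## 7 Conclusion and Further Discussion

Design efficiency, optimal risk and valid inference hold together in fixed dimension. In growing dimension they require different powers of $p$. For the D-criterion these powers are 2, 3 and 5, and greedy selection learns the optimal design at the minimax rate, up to logarithms.

Several questions remain open. The logarithmic factors have not been optimized. For $q>1$, the exponents 3 and 5 are sharp, but we locate the exponent for design efficiency only between $(q+2)/(q+1)$ and $(2q+1)/(q+1)$. We do not treat nonconcave likelihoods. Finally, the thresholds are worst-case statements, and particular item banks may need fewer observations.

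---

# Supplement

## 8 Preliminary Theoretical Results and Supporting Lemmas

Let $F(H)=\operatorname{tr}H^{-q}/q$ for $q>0$, and $F(H)=-\log\det H$ for $q=0$. Then $F$ is strictly convex and $\nabla F(H)=-H^{-q-1}$. The function $\phi$ is concave, increasing and homogeneous of degree one (Pukelsheim, 2006, Chapter 6). It is a convex decreasing function of $F$, and
$$\nabla\phi(H)=p^{-1}\phi(H)^{q+1}H^{-q-1}.$$
First-order optimality of $\pi^*$ gives
$$\operatorname{tr}\big(M_*^{-q-1}\mathcal I_a(\theta^*)\big)\le\operatorname{tr}M_*^{-q},\quad\text{with equality if }\pi^*_a>0. \tag{4}$$

We assume $I\preceq M_*\preceq KI$ until the end of Section 9.5. Then $1\le\phi_*\le K$, and (4) gives $\operatorname{tr}(Z_a^TZ_a)\le Cp$. Assumption 2 gives $K^{-1}G_t\preceq H_t(\theta)\preceq KG_t$. Averaging Assumption 4 over $\pi^*$ gives $G_{n_0}\succeq cp^{-K}I$.

For $n_0\le t\le n$, we have $\lambda_t\le\phi_t\le Ct$ and $p/t\le\eta_t\le Cp/\lambda_t$. So all three quantities lie in $[n^{-C},n^C]$, and $L_t\ge c$.

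Put $h_t=1$ for $t\le n_0$, and $h_t=\min\{1,\operatorname{tr}(Z_tG_{t-1}^{-1}Z_t^T)\}$ afterwards. Since $\det(I+B)\ge1+\operatorname{tr}B$ for $B\succeq0$,
$$\sum_{t\le n}h_t\le n_0+2\log(\det G_n/\det G_{n_0})\le Cp\ell. \tag{5}$$

### 8.1 Results on the Criterion

**Lemma 8.1.** Let $H\succ0$, let $B\succeq0$, and let $E$ be symmetric.

(a) $|D^2\phi(H)[E,E]|\le(q+1)\,p^{-1}\phi(H)^{q+1}\lambda_{\min}(H)^{-q}\operatorname{tr}(H^{-1}EH^{-1}E)$.

(b) $\phi(H+B)-\phi(H)\ge\langle\nabla\phi(H),B\rangle/\{1+(q+1)\operatorname{tr}(H^{-1}B)\}$.

(c) With $x=\phi(H)/\lambda_{\min}(H)$, we have $\langle\nabla\phi(H),M_*\rangle\ge\phi_*+cp^{-1}x^{q+1}\mathbf 1\{x\ge2K\}$.

(d) If $\delta=p(1-\mathrm{Eff}_n)$ is below a small constant, then $\|M_n-M_*\|_F^2\le C\delta$.

*Proof.* (a) Since $\phi$ is concave and is a convex function of $F$, we have $-p^{-1}\phi^{q+1}D^2F\le D^2\phi\le0$. Let $x_i$ be the eigenvalues of $H^{-1}$. In an eigenbasis, the divided difference formula (Bhatia, 1997, Section V.3) gives
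$$D^2F[E,E]=\sum_{i,j}\frac{x_i^{q+1}-x_j^{q+1}}{x_i-x_j}\,x_ix_jE_{ij}^2\le(q+1)\max_ix_i^q\sum_{i,j}x_ix_jE_{ij}^2 .$$

(b) Let $\tilde B=H^{-1/2}BH^{-1/2}$ and $h=\operatorname{tr}\tilde B$. Because $\phi$ is a convex decreasing function of $F$, it suffices to prove
$$F(H)-F(H+B)\ge\operatorname{tr}(H^{-q}\tilde B)/\{1+(q+1)h\}.$$
For $q\le1$, the map $X\mapsto F(X^{-1})$ is concave with gradient $X^{q-1}$. The claim then follows from $(I+\tilde B)^{-1}\preceq I-\tilde B/(1+h)$.

For $q\ge1$, use the Araki–Lieb–Thirring inequality $\operatorname{tr}(X^{1/2}PX^{1/2})^q\le\operatorname{tr}(X^qP^q)$ for $X,P\succeq0$ (Araki, 1990). Take $X=H^{-1}$ and $P=(I+\tilde B)^{-1}$, and note that $P^q\preceq I-q\tilde B/(1+qh)$.

(c) Let $D(A,N)=F(A)-F(N)+\langle N^{-q-1},A-N\rangle$. If $A$ and $N$ have eigenpairs $(\alpha_i,u_i)$ and $(y_j,v_j)$, expanding the traces gives
$$D(A,N)=\sum_{i,j}(u_i^Tv_j)^2\,d(\alpha_i,y_j),\qquad d(\alpha,y)=\int_y^\alpha(y^{-q-1}-u^{-q-1})\,du\ge0. \tag{6}$$
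Take $N=\phi_*H/\phi(H)$. Then $F(N)=F(M_*)$ and $\nabla\phi(N)=\nabla\phi(H)$, so
$$\langle\nabla\phi(H),M_*\rangle=\phi_*+p^{-1}\phi_*^{q+1}D(M_*,N).$$
If $x\ge2K$, then $N$ has the eigenvalue $y=\phi_*/x\le1/2$. For every $\alpha\ge1$ we have $d(\alpha,y)\ge y^{-q-1}/12$. Now apply (6).

(d) By (4), $D(M_n,M_*)\le F(M_n)-F(M_*)\le C\delta$. For $y\in[1,K]$, we have $d(\alpha,y)\ge c\min\{1,(\alpha-y)^2\}$. If $\delta$ is small, (6) therefore forces every eigenvalue of $M_n$ into $[1/2,K+1]$. On this range $d(\alpha,y)\ge c(\alpha-y)^2$, and (6) gives $D(M_n,M_*)\ge c\|M_n-M_*\|_F^2$. ∎

The next lemma adapts an argument of Glaeser (1963): a nonnegative function with bounded second derivative has a Lipschitz square root.

**Lemma 8.2.** Let $n_0\le T\le s<t\le T'$, and let $\beta$ be as in (3). For all $\theta,\theta'\in\Theta$,
$$|g_{s,t}(\theta)^{1/2}-g_{s,t}(\theta')^{1/2}|\le C\sqrt\beta\,\|\theta-\theta'\|_{G_t}.$$

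*Proof.* Let $\mathcal W$ be the set of block diagonal matrices $W=\operatorname{diag}(W_1,\dots,W_t)$ with $(2K)^{-1}I\preceq W\preceq2KI$. Put $H_r[W]=\sum_{i\le r}Z_i^TW_iZ_i$ and
$$g[W]=\phi(H_t[W])-\phi(H_s[W])\ge0 .$$

Fix $r\in\{s,t\}$ and let $H=H_r[W]$. Let $P$ be the block matrix $(Z_iH^{-1}Z_j^T)_{i,j\le r}$. Then $0\preceq P\preceq2KI$ and $P_{ii}\preceq2K\min(1,\eta_T)I$. For a symmetric block diagonal $U$ and $E=\sum_{i\le r}Z_i^TU_iZ_i$,
$$\operatorname{tr}(H^{-1}EH^{-1}E)=\operatorname{tr}(PUPU)\le2K\operatorname{tr}(PU^2)\le C\min(1,\eta_T)\|U\|_F^2 .$$
Lemma 8.1(a) gives $|D^2g[U,U]|\le C\beta\|U\|_F^2$ on $\mathcal W$. Also $Z_i\nabla\phi(H)Z_i^T\preceq C\beta I$, so the gradient $V=\nabla g[W]$ satisfies $\|V\|_{op}\le C\beta$.

Now suppose that $K^{-1}I\preceq W\preceq KI$. For large $C'$, the point $W-V/(C'\beta)$ lies in $\mathcal W$, and Taylor's theorem gives
$$0\le g[W-V/(C'\beta)]\le g[W]-\|V\|_F^2/(2C'\beta).$$
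Hence $\sqrt g$ is $C\sqrt\beta$-Lipschitz on this convex set. By Assumptions 1 and 2, the matrices $W$ corresponding to $\theta$ and $\theta'$ are at Frobenius distance at most $C\|\theta-\theta'\|_{G_t}$. ∎

### 8.2 An Exponential Inequality

Let $\mathcal L_t(\theta)=\sum_{i\le t}\log\{f_{\theta,a_i}(X_i)/f_{\theta^*,a_i}(X_i)\}$. The following lemma is a stochastic form of the follow-the-leader estimate used in online learning (Hazan, Agarwal and Kale, 2007).

**Lemma 8.3.** There are $c,C>0$ with the following property. Let $\mathcal Q$ be an $\mathcal F_{t-1}$-measurable function on $\Theta$ with $-\nabla^2\mathcal Q\succeq G_{t-1}/(2K)$. Put $Y=\max(\mathcal Q+\mathcal L_t-\mathcal L_{t-1})-\max\mathcal Q$. Then $\mathbb E(e^{cY}\mid\mathcal F_{t-1})\le e^{Ch_t}$.

*Proof.* Write $h=h_t$, $\xi=\xi_t$ and $u=Z_t(\theta-\theta^*)$. Then
$$(\mathcal L_t-\mathcal L_{t-1})(\theta)\le\xi^Tu-\|u\|^2/(2K).$$
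In particular $Y\le K\|\xi\|$, which settles the case $h=1$.

Suppose that $h<1$. Let $\theta'$ maximize $\mathcal Q$, and put $e=Z_t(\theta'-\theta^*)$ and $v=u-e$. We have
$$\mathcal Q(\theta)-\mathcal Q(\theta')\le-\frac{\|\theta-\theta'\|_{G_{t-1}}^2}{4K}\le-\frac{\|v\|^2}{4Kh},\qquad \frac{\|u\|^2}{2K}\ge\frac{\|e\|^2}{16K}-\frac{\|v\|^2}{8K}.$$
(If $h=0$, then $Z_t=0$ and $Y=0$.) Maximizing over $\|v\|\le2K$ gives
$$Y\le\bar Y:=\xi^Te-\frac{\|e\|^2}{16K}+2K\min(h\|\xi\|^2,\|\xi\|).$$
The conditional mean of $\bar Y$ is at most $-\|e\|^2/(16K)+Ch$. Moreover, $|\bar Y|\le C(1+\|\xi\|)$ and $\bar Y^2\le C(\|e\|^2+h)(1+\|\xi\|^3)$. Using $e^x\le1+x+x^2e^{|x|}$, we obtain for small $c$
$$\mathbb E(e^{c\bar Y}\mid\mathcal F_{t-1})\le1-\frac{c\|e\|^2}{16K}+Ch+Cc^2\|e\|^2\le1+Ch.\qquad∎$$

## 9 Proof of Theoretical Results

### 9.1 Proof of Proposition 6.1

Let $\Lambda_t=\max\mathcal L_t\ge0$. By Lemma 8.3, $\exp(c\Lambda_t-C\sum_{i\le t}h_i)$ is a supermartingale that starts at 1. The maximal inequality and (5) give $\max_{t\le n}\Lambda_t\le Cp\ell$ with probability at least $1-n^{-21}$. Strong concavity gives
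$$\mathcal L_t(\theta)\le\Lambda_t-\|\theta-\hat\theta_t\|_{G_t}^2/(2K). \tag{7}$$
Taking $\theta=\theta^*$ proves (1).

For $s=t_j\le i\le t=t_{j+1}$, define
$$\mathcal Q_i(\theta)=\mathcal L_i(\theta)-\mathcal L_s(\theta)-\|\theta-\hat\theta_s\|_{G_s}^2/(4K),\qquad P_j=\max\mathcal Q_t .$$
Then $\max\mathcal Q_s=0$ and $-\nabla^2\mathcal Q_i\succeq G_i/(2K)$. So $\sum_jP_j$ is a sum of increments covered by Lemma 8.3, one for each time step. By (5) and Markov's inequality, $\sum_jP_j\le Cp\ell$ with probability at least $1-n^{-21}$.

Applying (7) at time $s$ gives
$$P_j\ge\mathcal Q_t(\hat\theta_t)\ge\Lambda_t-\Lambda_s+\|\hat\theta_t-\hat\theta_s\|_{G_s}^2/(4K).$$
When we sum over $j$, the terms $\Lambda_t-\Lambda_s$ telescope to at least $-\Lambda_{t_0}$. This proves (2). ∎

### 9.2 Proof of Proposition 6.2

Start from the partition $\mathcal P_0=\{(T,T']\}$. Obtain $\mathcal P_{j+1}$ by splitting each interval of $\mathcal P_j$ of length at least 2 as evenly as possible. After at most $C\ell$ steps, all intervals have length 1. Let $\mathcal E$ be the event that (1) and (2) hold for all these partitions and all $T,T'$. There are at most $n^4$ partitions, so $\mathbb P(\mathcal E)\ge1-n^{-12}$.

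Put $A_j=\sum_{(s,t]\in\mathcal P_j}g_{s,t}(\hat\theta_t)$. If $(s,t]$ is split at $u$, then
$$g_{s,t}(\hat\theta_t)=g_{s,u}(\hat\theta_t)+g_{u,t}(\hat\theta_t).$$
Passing from $A_j$ to $A_{j+1}$ replaces $\hat\theta_t$ by $\hat\theta_u$ in the first term only. The Euclidean triangle inequality, Lemma 8.2 and (2) give
$$\big(A_{j+1}^{1/2}-A_j^{1/2}\big)^2\le C\beta\sum\|\hat\theta_t-\hat\theta_u\|_{G_u}^2\le C\beta p\ell .$$
By (1), the same bound compares $A_0$ with $g_{T,T'}(\theta^*)$.

The last sum is $\sum_tg_{t,t+1}(\hat\theta_{t+1})$. To compare it with $\sum_t\hat g_t$, put $v=\hat\theta_{t+1}-\hat\theta_t$. Treating $h_{t+1}<1$ and $h_{t+1}=1$ separately shows that
$$\|v\|_{G_{t+1}}^2\le2\|v\|_{G_t}^2+4K^2h_{t+1}.$$
So Lemma 8.2, (2) and (5) give the same bound once more. Adding the $O(\ell)$ comparisons proves (3). ∎

### 9.3 Proof of Proposition 6.3

Let $\hat H=H_t(\hat\theta_t)$ and $J_t=\max_a\langle\nabla\phi(\hat H),\mathcal I_a(\hat\theta_t)\rangle$. GI1 selects a maximizer, and the planned gain of GI0 is at least that of this maximizer. By Lemma 8.1(b), both rules satisfy
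$$\hat g_t\ge J_t/(1+C\eta_t). \tag{8}$$
Assumption 2 gives $\mathcal I_a(\theta^*)\preceq\{1+K^2\|Z_a(\hat\theta_t-\theta^*)\|\}\,\mathcal I_a(\hat\theta_t)$. Averaging over $\pi^*$ and using Cauchy–Schwarz, we get
$$J_t\ge\frac{\langle\nabla\phi(\hat H),M_*\rangle}{1+C\min(1,\|\hat\theta_t-\theta^*\|)}. \tag{9}$$

We will use the three bounds
$$J_t\ge c,\qquad J_t\ge cp^{-1}(\phi_t/\lambda_t)^{q+1},\qquad J_t\ge c(\phi_t\eta_t/p)^{q+1}. \tag{10}$$
The first follows from (9) and Lemma 8.1(c). The second follows from (9) and $M_*\succeq I$. The third follows from Hölder's inequality $\{\operatorname{tr}(\hat H^{-1}B)\}^{q+1}\le\operatorname{tr}(\hat H^{-q-1}B)(\operatorname{tr}B)^q$, applied to $B=\mathcal I_a(\hat\theta_t)$, whose trace is at most $Cp$.

Take the geometric mean of the last two bounds, with weights $q/(q+1)$ and $1/(q+1)$. Together with (8), this gives
$$\hat g_t\ge cp^{-q/(q+1)}\cdot p^{-1}\phi_t^{q+1}\lambda_t^{-q}\min(1,\eta_t). \tag{11}$$

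Fix $t_*\le T\le n$. Place $\lceil C_1\ell\rceil$ consecutive windows of length $\tau\ge cT/\ell$ in $[T/2,T]$. The sequences $\phi_t,\lambda_t,\eta_t$ are monotone and lie in $[n^{-C},n^C]$. If $C_1$ is large, there is therefore a window on which each of them changes by a factor of at most 2.

On this window, (11) gives $\sum\hat g_t\ge c\tau p^{-q/(q+1)}\beta$. If $C_0$ is large, (3) shows that the realized gain is at least $\frac14\sum\hat g_t$. The realized gain is also at most $C\phi_t$ for every $t$ in the window. So some $t$ in the window satisfies $\hat g_t\le C\phi_t/\tau$. For this $t$, (8) and (10) give
$$\frac{1+\phi_t\eta_t/p}{1+\eta_t}\le\frac{CJ_t}{1+\eta_t}\le\frac{C\phi_t}\tau .$$

If $\eta_t\ge1$, the left side is at least $\phi_t/(2p)$. This is impossible because $\tau/p$ is large. Hence $\eta_t<1$, and it follows that $\phi_t\ge c\tau$, $\eta_t\le Cp/\tau$ and $J_t\le C\phi_t/\tau$. The second bound in (10) then gives $\lambda_t^{-q-1}\le Cp\tau^{-q-1}$. Monotonicity carries the bounds on $\phi_t,\eta_t,\lambda_t$ to time $T$. ∎

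### 9.4 Proof of Theorem 4.1

We work on $\mathcal E$ and first assume $n\ge t_*$. By Lemma 8.1(c) and Proposition 6.3, for $t\ge t_*$,
$$\langle\nabla\phi(\hat H),M_*\rangle\ge\phi_*+b(L_t/\ell),\qquad b(x):=c_2p^{-1}x^{q+1}\mathbf 1\{x\ge C_2\}.$$
Proposition 6.3 also gives $b(L_t/\ell)\le C$.

Let $t_*\le T<T'\le\min(2T,n)$, and put $\delta_T=L_T^\nu\,\ell^2\sqrt{p/T}$. For $T\le t<T'$, Proposition 6.3 and (1) give $\eta_t+\|\hat\theta_t-\theta^*\|\le C\delta_T$. By (8) and (9),
$$\hat g_t\ge\phi_*+b(L_t/\ell)-C\delta_T .$$
On this window $\beta\le CL_T^q\ell$, so the right side of (3) is at most $C\delta_T\sqrt T$. Since $0\le g_{T,T'}(\theta^*)\le CT$, we conclude that
$$g_{T,T'}(\theta^*)\ge(T'-T)\phi_*+\sum_{T\le t<T'}b(L_t/\ell)-CT\min(1,\delta_T). \tag{12}$$

Let $T_j=\lceil2^{j-N}n\rceil$ for $0\le j\le N$, where $N$ is the largest integer with $2^{-N}n\ge t_*$. We sum (12) over the windows $(T_j,T_{j+1}]$. The error in the first window is at most $Ct_*$. For $j\ge1$, we offset the error with the terms $b(L_t/\ell)$ of the preceding window.

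For $T_{j-1}\le t<T_j$, monotonicity of $\lambda_t$ gives $L_t\ge L_{T_j}/2$. Put $x=L_{T_j}/(2\ell)$ and $e_j=\ell^{2+\nu}\sqrt{p/T_j}$. The net loss is at most
$$T_j\{Ce_jx^\nu-b(x)/3\}\le CT_je_j(1+pe_j)^\rho .$$
Indeed, the left side can be positive only if $x<C_2$ or $x^{q+1-\nu}\le Cpe_j$.

The right side is nondecreasing in $T_j$, because $\rho\le1$. Also $N\le C\ell$ and $\ell e_N\le\varepsilon_n$. Therefore
$$1-\mathrm{Eff}_n\le C\min(1,t_*/n)+C\varepsilon_n(1+p\varepsilon_n)^\rho .$$
This bound holds trivially when $n<t_*$.

Finally, put $y=\varepsilon_n^2p^{2\nu/(q+1)}$. Then $t_*/n\le Cy$, and $\min(1,y)\le y^{(1+\rho)/2}=\varepsilon_n(p\varepsilon_n)^\rho$. So the first term is absorbed by the second. ∎

### 9.5 Proof of Theorems 4.3 and 4.4

Part 1 of Theorem 4.3 holds on $\mathcal E$, by Section 9.4 and Lemma 8.1(d).

Write $\Delta=\hat\theta_n-\theta^*$. On $\mathcal E$ the eigenvalues of $G_n$ have order $n$. Hence (1) gives
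$$\max_a\|Z_a\Delta\|\le Cp\sqrt{\ell/n}<1/K .$$
So $\hat\theta_n$ is an interior point. The score equation reads $S=n\tilde M\Delta$, where
$$\tilde M=-n^{-1}\int_0^1\nabla^2\mathcal L_n(\theta^*+u\Delta)\,du .$$

The process $\nabla^2\mathcal L_t(\theta^*)+H_t(\theta^*)$ is a martingale whose increments have Frobenius norm at most $Cp$. We use Azuma's inequality in Hilbert space (Pinelis, 1994): a martingale with $n$ increments bounded by $b$ has norm above $x$ with probability at most $2e^{-x^2/(2nb^2)}$. Together with the Lipschitz condition, this gives an event of probability at least $1-n^{-10}$ on which
$$\|\tilde M-M_n\|_{op}+\|H_n(\hat\theta_n)/n-M_n\|_{op}\le Cp\sqrt{\ell/n}\le C\sqrt{p\varepsilon_n}. \tag{13}$$
On this event, part 1 and (13) yield
$$\|\sqrt n\Delta-M_*^{-1}S/\sqrt n\|^2\le Cp\varepsilon_n\|S\|^2/n .$$
We have $\mathbb E\|S\|^2/n=\mathbb E\operatorname{tr}M_n\le Cp$. The complementary event contributes at most $Cn^{-3}$, because $\|\Delta\|\le C$ and $\mathbb E\|S\|^4\le Cn^4p^2$. This proves part 2.

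By part 1,
$$\mathbb E\|M_*^{-1}S/\sqrt n\|_Q^2=\operatorname{tr}(M_*^{-q-1}\mathbb EM_n)=\{1+O(\sqrt{p\varepsilon_n})\}\operatorname{tr}M_*^{-q}.$$
Since $\operatorname{tr}M_*^{-q}\asymp p$, part 3 follows from part 2 and the triangle inequality in $L^2$.

For Theorem 4.4, scale $u_n$ so that $u_n^TM_*^{-1}u_n=1$, and put $v=M_*^{-1}u_n$. The martingale $v^TS/\sqrt n$ has total conditional variance $v^TM_nv$, which tends to 1 in probability. Since $\|Z_tv\|^2\le Cp$, the conditional fourth moments of its increments sum to at most $C(p/n)v^TM_nv$, which tends to 0. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1, with a constant limiting variance) gives $v^TS/\sqrt n\to N(0,1)$.

By part 2, $\sqrt n\,u_n^T\Delta$ has the same limit. By part 1 and (13), $n\,u_n^TH_n(\hat\theta_n)^{-1}u_n\to1$ in probability. ∎

### 9.6 Proof of Theorem 4.2

From now on, an item $z$ has a Bernoulli response with mean $\mu(z^T\theta-1)$. Its information is $w(z^T\theta-1)zz^T$, where $w=\mu'$. On compact subsets of $(-\infty,0)$, both $w$ and $w'$ are bounded away from zero. Put $w_0=w(-1)$.

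We use Assouad's method, as in lower bounds for linear bandits (Lattimore and Szepesvári, 2020, Chapter 24). For a small constant $c_1$, let
$$d=\lfloor p/2\rfloor,\qquad b=c_1\min(1,p/\sqrt n),\qquad\gamma=c_1b,\qquad\delta=\gamma b+b/\sqrt d .$$
There are two types of items in $\mathbb R^{p-d}\times\mathbb R^d$:

- $(e_j,\gamma u)$, for $j\le p-d$ and $u\in\{\pm d^{-1/2}\}^d$;
- $(0,\pm e_j)$, for $j\le d$.

Let $\Theta=\{\theta:\max_z|z^T\theta|\le1/2\}$. Let $\theta^*=(0,\vartheta)$, with $\vartheta$ uniform on $\{\pm b/\sqrt d\}^d$. Assumptions 1–3 hold with an absolute $K$. For small $c_1$, all weights $w(z^T\theta^*-1)$ lie in $[w_0/2,2w_0]$.

*The optimal design.* Consider the uniform design on the $p$ items $(e_j,\gamma\vartheta/b)$ and $(0,\operatorname{sign}(\vartheta_j)e_j)$. These vectors have determinant $\pm1$. Hence $\log(p\phi_*/w_0)\ge c_2\delta$ for an absolute $c_2>0$.

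*The selected design.* Call a trial *late* if it uses $(0,\pm e_j)$ and at least $4n/p$ earlier trials used this same pair. Call all other trials *early*. Write $p(M_n)_{jj}/w_0=x_j'+x_j''$, where the two terms come from the early and the late trials.

If $x_j''>0$, then $x_j'\ge2$. Thus $\log(x_j'+x_j'')\le x_j'-1+x_j''/2$ for all $j$. A late trial contributes at most $1/n$ to $p^{-1}\sum_jx_j''/2$. Hadamard's inequality therefore gives
$$\log\frac{p\phi(M_n)}{w_0}\le\frac1n\sum_{t\text{ early}}\Big\{\frac{w(z_t^T\theta^*-1)}{w_0}\|z_t\|^2-1\Big\}\le\frac{w'(-1)}{w_0}\,v^T\vartheta+Cc_1\delta .$$
Here $v$ consists of the last $d$ coordinates of $n^{-1}\sum_{t\text{ early}}z_t$, and we used $\gamma^2+\delta^2\le Cc_1\delta$. We have $|v_j|\le5/p+\gamma/\sqrt d$, so $|v_j\vartheta_j|\le5\delta/d$.

*Testing.* Let $\vartheta^{(j)}$ be $\vartheta$ with its $j$th sign flipped. By the chain rule for relative entropy,
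$$\sum_j\mathrm{KL}(\mathbb P_\vartheta\|\mathbb P_{\vartheta^{(j)}})\le Cnb^2/d .$$
Pairing $\vartheta$ with $\vartheta^{(j)}$ and applying Pinsker's inequality gives
$$\mathbb E\,v^T\vartheta\le\frac{5\delta}d\sum_j\mathbb E\,\mathrm{TV}(\mathbb P_\vartheta,\mathbb P_{\vartheta^{(j)}})\le C\delta\sqrt{nb^2/d^2}\le Cc_1\delta .$$

For small $c_1$, we have shown that $\mathrm{Eff}_n\le e^{-Y}$ for a variable $Y$ with $|Y|\le C\delta\le1$ and $\mathbb EY\ge c_2\delta/2$. Hence $\mathbb E(1-\mathrm{Eff}_n)\ge\mathbb E(Y-Y^2)\ge c\delta$. Some value of $\vartheta$ attains at least this average, and $\delta\ge c\min\{1,\sqrt{p/n}+p^2/n\}$. ∎

### 9.7 Proof of Theorem 4.5

#### The construction

In all three cases $p\to\infty$ and $\ell=O(\log p)$. Constants now depend only on $q$. Terms $o(\cdot)$ refer to $n\to\infty$ and are uniform in time.

Index the coordinates by $0,\dots,p-1$. Put $d=\lfloor(p-1)/2\rfloor$, $\bar m=n/p$ and $\gamma=p^{-1/2}$. We will choose $L\ge1$, $s>0$ and $\kappa\in[0,1]$ such that
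$$\chi:=L^{q+1}/p\le1/4,\qquad s^2pL\to0,\qquad s^2L^{q+1}\sqrt{\bar m}\to0. \tag{14}$$
Put $r=L^{-(q+1)/2}$, so that eventually $s\le\gamma\le r/2$. The items, for $\sigma=\pm1$, are as follows.

- The *anchor* is $re_0$.
- The *probes* are $\sigma e_j+se_0$, for $1\le j\le d$.
- The *plain items* are $\sigma e_j$, for $j>d$.
- The *rich items* are $(1+\kappa)\sigma e_j+\gamma e_0$, for $j>d$.

In case 3 we take $L=1$ and omit the rich items. Let $\theta^*=0$ and
$$\Theta=\{\theta:\ r|\theta_0|\le1/4,\ \ |\theta_j|\le1/4\text{ for }j\ge1\}.$$
Then $|z^T\theta|\le5/8$ on $\Theta$. The initial design consists of $\lceil L^q\rceil$ anchors, one probe for each $1\le j\le d$, and $m_1$ plain items for each $j>d$. The constant $m_1$ is fixed below.

Assumptions 1 and 2 are immediate. Assumption 4 holds because $n_0\le Cp$, $\|z\|^2\le5$, and $G_{n_0}\succeq cI/p$ by (15) below.

To verify Assumption 3, note that $M_*$ is diagonal, by uniqueness and sign symmetry. Put $y_j=w_0(M_*)_{jj}^{-q-1}/\operatorname{tr}M_*^{-q}$. By (4), $\sum_jz_j^2y_j\le1$ for every item, with equality on the support of $\pi^*$. We show that $y_j\asymp1$ for all $j$.

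- The anchor gives $\gamma^2y_0\le1/4$. Each $j\ge1$ occurs in some support item, so $3/16\le y_j\le1$.
- If the anchor is in the support, then $y_0=r^{-2}\ge1$. Otherwise $(M_*)_{00}\le\gamma^2\sum_{j\ge1}(M_*)_{jj}$, which gives $y_0\ge c$.
- In case 3, $y_0\le r^{-2}=1$. In the other cases the plain items are outside the support, since a rich item has a strictly larger value of $\sum_jz_j^2y_j$. Then $(M_*)_{00}\ge(\gamma^2/4)\sum_{j>d}(M_*)_{jj}$, which gives $y_0\le C$.

We first analyze the *restricted process*, in which the rule is not allowed to select rich items. We then show that the actual rule rejects them as well.

#### The selection indices

Call a matrix $A$ an *arrow matrix* if $A_{ij}=0$ for all distinct $i,j\ge1$.

**Lemma 9.1.** Let $A\succeq\lambda I$ be an arrow matrix, with $\lambda>0$. Let $z=xe_j+ye_0$, with $j\ge1$. Then
$$|z^TA^{-q-1}z-x^2A_{jj}^{-q-1}|\le C\big(|y|+|xA_{0j}|/A_{jj}\big)^2\lambda^{-q-1},$$
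$$|(A^{-q-1})_{00}-A_{00}^{-q-1}|\le C\lambda^{-q-2}\sum_{i\ge1}A_{0i}^2/A_{ii}.$$

*Proof.* Let $R=(A-\zeta I)^{-1}$. Then $A^{-q-1}=(2\pi\mathrm i)^{-1}\int\zeta^{-q-1}R\,d\zeta$ along the line $\operatorname{Re}\zeta=\lambda/2$. The Schur complement formula gives
$$z^TRz=\frac{x^2}{A_{jj}-\zeta}+\Big(y-\frac{xA_{0j}}{A_{jj}-\zeta}\Big)^2R_{00},\qquad R_{00}-\frac1{A_{00}-\zeta}=\frac{R_{00}}{A_{00}-\zeta}\sum_{i\ge1}\frac{A_{0i}^2}{A_{ii}-\zeta}.$$
On the line, $|R_{00}|\le1/|\zeta|$ and $|A_{ii}-\zeta|\ge\max(|\zeta|,A_{ii}/2)$. Integrating gives both bounds. ∎

At a given time $t$, write $\hat\theta$ for the MLE and $\hat\theta_j$ for its coordinates. Put $H=H_t(\hat\theta)$ and $w_z=w(z^T\hat\theta-1)$. Let $\upsilon=1$ for GI0 and $\upsilon=0$ for GI1. Both rules maximize
$$\operatorname{ind}(z)=w_z\int_0^1z^T(H+\upsilon\tau w_zzz^T)^{-q-1}z\,d\tau ,$$
since for GI0 this equals $F(H)-F(H+w_zzz^T)$.

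For $j\ge1$, let $N_j$ count the trials so far that involve $e_j$. Let $N_0$ be the number of anchor trials divided by $L^q$. Put $m=\lfloor\min_{j\ge0}N_j\rfloor\ge1$, which is nondecreasing in time. Define
$$\Psi_j(v)=\int_0^v(H_{jj}+\upsilon u)^{-q-1}du .$$
For $j\ge1$, we have $\Psi_j'\asymp N_j^{-q-1}$ on $[0,1]$.

**Lemma 9.2.** There is an integer $C_*$ such that the following holds in the restricted process at all times $n_0\le t\le n$. We have $N_j\le C_*m$ for $0\le j\le d$, and $N_j\le\max(m_1,C_*m)$ for $j>d$. Moreover,
$$G_t\succeq cm\operatorname{diag}(1/L,1,\dots,1). \tag{15}$$
Every item $z=xe_j+ye_0$ with $j\ge1$, rich items included, satisfies
$$\operatorname{ind}(z)=\Psi_j(w_zx^2)+O(y^2L^{q+1}m^{-q-1}). \tag{16}$$
Some item that is not rich has index at least $cm^{-q-1}$. The constants do not depend on $m_1$.

*Proof.* We use induction on $t$. The count bounds hold at time $n_0$ if $C_*\ge2$. Suppose that they hold at time $t$. Then $s^2\sum_{1\le j\le d}N_j=o(m/L)$ by (14). The anchors contribute $N_0/L$ to $(G_t)_{00}$, and $(\sigma u_j+su_0)^2\ge u_j^2/2-s^2u_0^2$. This proves (15).

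The matrices $A=H+\upsilon\tau w_zzz^T$ are arrow matrices with $A\succeq(cm/L)I$. For items other than the anchor, $|xA_{0j}|/A_{jj}\le y$. So Lemma 9.1 gives (16). For the anchor we use the second bound of Lemma 9.1, together with
$$A_{00}\asymp N_0/L,\qquad\sum_{i\ge1}A_{0i}^2/A_{ii}=o(m/L),\qquad r^2L^{q+1}=1 .$$

Associate the anchor with coordinate 0. Every item for coordinate $j$ that is not rich then has an index between $cN_j^{-q-1}-o(m^{-q-1})$ and $CN_j^{-q-1}+o(m^{-q-1})$. Here $c$ and $C$ do not depend on $C_*$. The largest index is thus at least $cm^{-q-1}$, and the selected coordinate has $N_j\le Cm$. Taking $C_*\ge C+2$ completes the induction. ∎

In particular, $m\le2\bar m$ at all times, and $m\asymp\bar m$ at time $n$.

#### The bias

In the restricted process, write $S_j$ for the $j$th coordinate of the score at $\theta^*=0$ at the current time.

**Lemma 9.3.** There are constants $m_*$ and $c_1$, not depending on $m_1$, such that the following holds in the restricted process with probability tending to 1. At all times $n_0\le t\le n$, we have $|S_0|\le C\sqrt{m\ell/L}$. If in addition $m\ge m_*$ and $S_0\le c_1sd\sqrt m$, then
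$$\hat\theta_0\le-c\min\{1/r,\ sdL/\sqrt m\}. \tag{17}$$

*Proof.* In this proof, sums over $j$ run over $1\le j\le d$. Let $\sigma_{jk}$ be the sign of the $k$th probe of coordinate $j$. Let $x_{jk}$ be $\sigma_{jk}$ times its residual $X-\mu(-1)$, so that $c\le|x_{jk}|\le1$. Put
$$S_j[k]=\sum_{i\le k}x_{ji},\qquad B_j[k]=\sum_{i\le k}\sigma_{ji}.$$
The current values are $S_j=S_j[N_j]$ and $B_j=B_j[N_j]$.

*Step 1: martingale bounds.* The residuals are i.i.d., centered and bounded, because every item has the same success probability at $\theta^*$. Consider predictable coefficients whose squares sum to at most $V$. By the maximal form of Azuma's inequality, the weighted sum of the residuals is $O(\sqrt{V\ell})$ at all times, with probability at least $1-n^{-5}$.

A union bound first gives $|S_j[k]|\le C\sqrt{k\ell}$ for all $j$ and $k$. We then truncate $S_j[k-1]$ at this level in the coefficients below, and use $\ell^{3/2}=o(\sqrt d)$. With probability tending to 1, the following bounds hold at all times and for all integers $m\le C_*n$. The sums run over the trials made so far.
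$$\sum_j\sum_{k\le m}S_j[k-1]x_{jk}=o(dm),\qquad\sum_j\sum_{k\le m}S_j[k-1]\,|S_j[k-1]|\,x_{jk}=o(dm^{3/2}), \tag{18}$$
$$\sum_j\sum_{k\le m}B_j[k]x_{jk}=o(dm^{3/2}),\qquad\sum_j\sum_{m<k\le C_*m}B_j[k]x_{jk}/k=o(d\sqrt m). \tag{19}$$

The first $C_*mL^q$ anchors and the first $C_*m$ probes of each coordinate enter $S_0$ with coefficients whose squares sum to $O(m/L)$. The same argument thus gives the stated bound on $S_0$. From here on, $m$ again denotes its current value.

*Step 2: size of the MLE.* Expanding $S_j^2$ and using (18) with $C_*m$ gives $\sum_jS_j^2\le Cdm$. The coordinates $0,\dots,d$ decouple from the others in the likelihood. Comparing the likelihood at $\hat\theta$ and at $0$, and using (15), we get
$$m\hat\theta_0^2/L+m\sum_j\hat\theta_j^2\le\frac Cm\Big(LS_0^2+\sum_jS_j^2\Big)\le Cd .$$
Put $y=s\hat\theta_0$. By (14),
$$y=o(m^{-1/2}),\qquad\sum_j\hat\theta_j^2\le Cd/m. \tag{20}$$

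The derivative of the log-likelihood with respect to $\theta_j$, evaluated at $\hat\theta$, is
$$S_j-\sum_{k\le N_j}\sigma_{jk}\{\mu(\sigma_{jk}\hat\theta_j+y-1)-\mu(-1)\}=S_j-\bar w_jN_j\hat\theta_j+O(m|y|), \tag{21}$$
for some $\bar w_j\asymp1$. If $|\hat\theta_j|<1/4$, this derivative vanishes, and Taylor's theorem gives
$$\hat\theta_j=\frac{S_j}{w_0N_j}+O(|y|+\hat\theta_j^2). \tag{22}$$
If $|\hat\theta_j|=1/4$, then (22) holds trivially, since $|S_j|\le N_j$.

*Step 3: the rule follows the noise.* Suppose that $|S_j|>Cm|y|$ for a large $C$. By (21) and the optimality conditions on $[-1/4,1/4]$, $\hat\theta_j$ has the sign of $S_j$, and $|\hat\theta_j|\ge c|S_j|/m$.

The two probes of coordinate $j$ have weights $w(\pm\hat\theta_j+y-1)$. By (16), the probe with the sign of $\hat\theta_j$ has the larger index whenever $|\hat\theta_j|\ge Cs^2L^{q+1}$. This threshold is $o(m^{-1/2})$ by (14).

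So the selected sign agrees with that of $S_j$ unless $|S_j|=o(\sqrt m)$. Since $m$ is nondecreasing in time, every probe made so far satisfies
$$\sigma_{jk}S_j[k-1]\ge|S_j[k-1]|-o(\sqrt m). \tag{23}$$

*Step 4: the imbalance is correlated with the score.* By (18), $\sum_jS_j[m]^2\ge cdm$. Jensen's inequality then gives $\sum_j|S_j[m]|^3\ge cdm^{3/2}$. We sum the elementary inequality
$$|u+x|^3\le|u|^3+3u|u|x+3|u|x^2+|x|^3$$
over the first $m$ probes of each coordinate. Using (18) again, we obtain
$$\sum_j\sum_{k\le m}|S_j[k-1]|\ge cdm^{3/2}-dm .$$
The increment of $B_j[k]S_j[k]$ is $\sigma_{jk}S_j[k-1]+B_j[k]x_{jk}$. Hence (19) and (23) give
$$\sum_jB_j[m]S_j[m]/m\ge cd\sqrt m-d .$$

For $m<k\le N_j$, the increment of $B_j[k]S_j[k]/k$ is
$$\frac1k\Big(\sigma_{jk}-\frac{B_j[k-1]}{k-1}\Big)S_j[k-1]+\frac{B_j[k]x_{jk}}k .$$
The first term is at least $-o(\sqrt m)/k$, by (23) and $|B_j[k-1]|\le k-1$. The second is controlled by (19). Since $N_j\le C_*m$, it follows that
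$$\sum_jB_jS_j/N_j\ge cd\sqrt m-d. \tag{24}$$

*Step 5: the equation for $\hat\theta_0$.* The function $\mu$ is convex on $(-\infty,0)$. By (20), (22) and (24),
$$\Xi:=\sum_j\sum_{k\le N_j}\{\mu(\sigma_{jk}\hat\theta_j+y-1)-\mu(-1)\}\ge w_0\sum_j(B_j\hat\theta_j+N_jy)\ge cd\sqrt m-Cd .$$
For suitable $m_*$ and $c_1$, we get $\Xi\ge2c_1d\sqrt m$ whenever $m\ge m_*$.

If $\hat\theta_0=-1/(4r)$, then (17) holds. Otherwise the derivative of the log-likelihood with respect to $\theta_0$ is nonnegative, which means that
$$rL^qN_0\{\mu(r\hat\theta_0-1)-\mu(-1)\}\le S_0-s\Xi\le-c_1sd\sqrt m .$$
Since $r^2L^qN_0\le C_*m/L$ and $0<\mu'\le1$, this gives (17). ∎

#### Case 3

Take $L=1$ and $s^2=\delta\min(p^{-1},\bar m^{-1/2})$. Since $\bar m=o(p^4)$, we can let $\delta\to0$ so slowly that $sd\to\infty$. Then (14) holds. There are no rich items, so the restricted process is the actual process.

At time $n$, Lemma 9.2 gives $\mathbb ES_0^2\le C\bar m$. Hence $S_0\le c_1sd\sqrt m$ with probability tending to 1. By (15), $(H^{-1})_{00}\le C/m$. So (17) shows that, with probability tending to 1,
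$$\mathrm{Wald}_n(e_0)\le-c\min(\sqrt{\bar m},\,sd)\to-\infty .$$

#### Rejection of the rich items

In cases 1 and 2, take $s^2=\delta/(pL)$, where $\delta\to0$ and $\delta\ge p^{-1/2}$. The last condition in (14) becomes $\delta\chi\sqrt{\bar m}/L\to0$.

We have $s^2d^2L\asymp\delta p\gg\ell$. So the condition on $S_0$ in Lemma 9.3 holds at all times. Whenever $m\ge m_*$, (17) gives
$$-\gamma\hat\theta_0\ge c\min\{\sqrt\chi,\ \sqrt{\delta L/\bar m}\}. \tag{25}$$

While $m<m_*$, (16) bounds the index of a rich item by $Cm_1^{-q-1}+C\chi m^{-q-1}$. Fix $m_1$ as a large multiple of $m_*$. If $\chi$ is below a small constant, this bound is smaller than the largest index of the other items.

Once $m\ge m_*$, compare a rich item with the plain item that has the same $j$ and $\sigma$. In (16), the argument of $\Psi_j$ for the rich item minus that for the plain item is at most $C\kappa+c\gamma\hat\theta_0$. The error term is $O(\chi m^{-q-1})$, and $N_j\asymp m$ now that $m_1$ is fixed. By (25), the rich item has the strictly smaller index provided that
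$$\min\{\sqrt\chi,\ \sqrt{\delta L/\bar m}\}\ge C_3(\kappa+\chi), \tag{26}$$
for a constant $C_3$.

If $\chi$ is small and (26) holds, the actual and restricted processes therefore coincide up to time $n$, with probability tending to 1.

#### Case 1

Take $\kappa=\chi$ to be a small constant, so that $L\asymp p^{1/(q+1)}$. By hypothesis $\bar m=o(L)$. Let $\delta\to0$ so slowly that $\delta\ge p^{-1/2}$ and $\delta L/\bar m\to\infty$. Then (14) and (26) hold.

With probability tending to 1, at least $(p-1-d)m\ge cn$ trials use plain items. The constraint (4) for the rich items gives $y_j\le(1+\kappa)^{-2}$ for $j>d$. By concavity and homogeneity of $\phi$,
$$\mathrm{Eff}_n\le\frac{\langle\nabla\phi(M_*),M_n\rangle}{\phi_*}=\frac1n\sum_{t\le n}\sum_{j\ge0}z_{t,j}^2\,y_j\le1-c\kappa .$$

#### Case 2

Here $u=\min(\bar m,p^2/\bar m)$ tends to infinity, and $u\le\min(p,\bar m)$. Take
$$\kappa=0,\qquad\omega=u^{1/4},\qquad\chi=\omega/\min(p,\bar m),\qquad\delta=\omega^{-1/(2q+2)} .$$
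Then $\chi^2\bar m=\omega^2/u\to0$. Also $L=(\chi p)^{1/(q+1)}\ge\omega^{1/(q+1)}$, so $\delta L\to\infty$. Finally, $\delta\ge p^{-1/8}$. Hence (14) and (26) hold.

By (25), with probability tending to 1, at time $n$,
$$\hat\theta_0^2\ge c\min(\omega,\delta L)\,p/\bar m .$$
The uniform design on the probes and the rich items has information at least $cI/p$. Since $M_*$ is well conditioned, $\lambda_{\min}(M_*)\ge c/p$. Therefore
$$R_n\ge\frac{cn\lambda_{\min}(M_*)}p\,\mathbb E\hat\theta_0^2\ge c\min(\omega,\delta L)\to\infty .\qquad∎$$
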